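\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Moderate deviations for Good's coverage estimator\\ via log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Gao's moderate deviation principle for Good's coverage estimator, and of its self-normalized version. After truncation and exponential tilting, the Poissonized sample size has a log-concave law. This determines the Laplace transform of the estimation error up to a universal constant factor, and a second-order Taylor expansion completes the proof. One argument covers all sampling regimes. We also identify a mild condition on the scale function that is tacit in the original theorem and cannot be omitted.
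\end{abstract}

\section{Introduction}

Draw $n$ individuals independently from a population with finitely or countably many species. Species $k$ has probability $p_{kn}$, which may vary with $n$, and it appears $X_k(n)$ times in the sample. The total probability of the unseen species and the number of species seen exactly $j\ge1$ times are
\begin{equation}
Q_n=\sum_k p_{kn}I_{\{X_k(n)=0\}},\qquad F_j(n)=\sum_k I_{\{X_k(n)=j\}}.
\end{equation}
Good (1953) estimated the sample coverage $1-Q_n$ by $1-\hat Q_n$, where $\hat Q_n=F_1(n)/n$. The size of the error $n(\hat Q_n-Q_n)$ is governed by
\begin{equation}
b(n)=EF_1(n)\Bigl(1-\frac{EF_1(n)}n\Bigr)+2EF_2(n),\qquad
s_n^2=\sum_k\bigl(np_{kn}+(np_{kn})^2\bigr)e^{-np_{kn}}.
\end{equation}

Esty (1983) proved that $n(\hat Q_n-Q_n)/\sqrt{b(n)}$ is asymptotically standard normal when $EF_1(n)/n$ has a limit in $(0,1)$ and $EF_2(n)/n$ converges. Zhang and Zhang (2009) assumed only
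\begin{equation}\label{c1}
\limsup_{n\to\infty}EF_1(n)/n<1,
\end{equation}
and showed that asymptotic normality is then equivalent to a Lindeberg condition together with
\begin{equation}\label{c2}
EF_1(n)+EF_2(n)\to\infty .
\end{equation}

Gao (2013) established the corresponding moderate deviation principle. His proof separates two regimes. When $EF_1(n)/n$ has a positive limit, it uses the inversion formula of Bartlett (1938) and shifts the contour of integration. When the limit is zero, it compares the sample with a Poisson process through martingale maximal inequalities. Negative association controls the truncation errors, and a second Fourier argument gives the self-normalized result.

We replace these arguments by one observation. The multinomial counts are independent Poisson variables conditioned on their total $N$ being $n$. Thus a Laplace transform of the counts is an explicit product times the ratio $P_u(N=n)/P(N=n)$, where $P_u$ is a tilted measure with a free parameter $u$. For our truncated statistic, $N$ is log-concave under $P_u$ and has variance of order $n$. Hence the ratio is bounded above, and it is bounded below if $u$ is chosen to make $n$ a mode. No local limit theorem is needed, and the two regimes need not be distinguished.

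The ingredients have precedents. Truncation, Poissonization and the G\"artner--Ellis theorem all occur in Gao (2013). The conditional representation is classical; see Holst (1979). The closest general method is that of Gamboa, Klein and Prieur (2012), who treat conditioned sums of i.i.d.\ variables by tilting and estimate the same ratio by Fourier inversion. Our key estimate, Lemma~\ref{depois}, is akin to the capacity bounds for log-concave coefficients of Gurvits (2009) and Br\"and\'en, Leake and Pak (2023). It rests on an inequality whose sharp form is due to Bobkov, Marsiglietti and Melbourne (2022). What we add is the use of log-concavity to remove the Poissonization in this problem.

Section~\ref{s2} contains the statements, an application and two examples, and Section~\ref{s3} contains the proofs. The appendices recall two standard facts on large deviations and verify two elementary statements.

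\section{Main results and their applications}\label{s2}

\subsection{Main results}

Let $a_n$ be positive numbers with
\begin{equation}\label{scale}
a_n/\sqrt{b(n)}\to\infty,\qquad a_n/b(n)\to0 .
\end{equation}
The Lindeberg-type condition at this scale is that, for all $\eps>0$ and all positive $\lambda_n$ with $\lambda_n/n\to1$,
\begin{equation}\label{lind}
\frac1{s_n^2}\sum_k(\lambda_np_{kn})^2e^{-\lambda_np_{kn}}I_{\{\lambda_np_{kn}>\eps s_n^2/a_n\}}\to0 .
\end{equation}

\begin{theorem}[Moderate deviation principle]\label{t1}
Under \eqref{c1}, \eqref{c2}, \eqref{scale} and \eqref{lind}, the sequence $n(\hat Q_n-Q_n)/a_n$ obeys the large deviation principle with speed $a_n^2/b(n)$ and rate function $x^2/2$. Consequently, for each $r>0$,
\[
\frac{b(n)}{a_n^2}\log P\bigl(n|\hat Q_n-Q_n|\ge ra_n\bigr)\to-\frac{r^2}2 .
\]
\end{theorem}

\begin{theorem}[Self-normalized moderate deviation principle]\label{t2}
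Put $\hat b(n)=F_1(n)(1-F_1(n)/n)+2F_2(n)$. Under the same conditions, the same principle holds for
\[
\frac{n(\hat Q_n-Q_n)}{a_n}\sqrt{\frac{b(n)}{\hat b(n)}},
\]
whatever value is assigned to this variable when $\hat b(n)=0$.
\end{theorem}

These are Theorems 2.1 and 2.2 of Gao (2013), with the scale written as a sequence. Gao starts from a function $a:[0,\infty)\to[1,\infty)$ with
\begin{equation}\label{afun}
a(t)/\sqrt t\to\infty,\qquad a(t)/t\to0\qquad(t\to\infty).
\end{equation}
He writes $a(s_n^2)$ for $a_n$ in the hypothesis \eqref{lind}, and $a(b(n))$ for $a_n$ in the conclusions. For an arbitrary function $a$ these two numbers are unrelated, and Example~\ref{counter} shows that the statement is then false. The next proposition recovers his formulation for every nondecreasing $a$, and in other cases as well.

\begin{prop}\label{pscale}
Assume \eqref{c1}, \eqref{c2} and \eqref{afun}, and let \eqref{lind} hold with $a(s_n^2)$ in place of $a_n$. Then $a_n=a(b(n))$ satisfies \eqref{scale} and \eqref{lind} in each of the following cases:
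\begin{enumerate}
\item[(i)] $a(b(n))=O(a(s_n^2))$, as happens for every regularly varying $a$;
\item[(ii)] $a$ is nondecreasing;
\item[(iii)] $\liminf_n EF_1(n)/n>0$.
\end{enumerate}
\end{prop}

\begin{rmk}
Since \eqref{lind} can be checked along subsequences, it is enough that (i) hold along those on which $EF_1(n)/n\to0$. In that regime the original proof obtains a principle at scale $a(s_n^2)$ (Lemma 3.8 there) and applies it at scale $a(b(n))$, which presupposes $a(b(n))\sim a(s_n^2)$. So we assume no more than that proof uses. With the choice $a_n=a(s_n^2)$, both theorems hold for every function satisfying \eqref{afun}.
\end{rmk}

\subsection{Application to confidence intervals}

Let $\alpha_n\to0$ and $z_n=\sqrt{2\log(1/\alpha_n)}$. If the hypotheses of Theorem~\ref{t2} hold for $a_n=z_n\sqrt{b(n)}$, then the interval with endpoints $\hat Q_n\pm n^{-1}z_n\,\hat b(n)^{1/2}$ misses $Q_n$ with probability $\alpha_n^{1+o(1)}$.

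\subsection{Examples}

\begin{example}
Since $ye^{-y}$ decreases on $[1,\infty)$, for $K\ge1$ and $\lambda>0$ we have
\begin{equation}\label{easy}
\sum_k(\lambda p_{kn})^2e^{-\lambda p_{kn}}I_{\{\lambda p_{kn}>K\}}\le\lambda Ke^{-K}.
\end{equation}
So \eqref{lind} holds whenever $s_n^2/(a_n\log n)\to\infty$; compare Remark 2.1 of Gao (2013). In particular, if \eqref{c1} holds and $EF_1(n)\ge n^c$ for some $c>0$, both theorems apply with $a_n=b(n)^\kappa$ for each $\kappa\in(1/2,1)$.
\end{example}

\begin{example}[Some link between the two scales is necessary]\label{counter}
Take $m=\lfloor2n/\log n\rfloor$ equally likely species, and put $x=n/m=\frac12\log n+o(1)$. Then $s_n^2=n(1+x)e^{-x}$, and Lemma~\ref{moments} below gives
\[
EF_1(n)\sim\sqrt n,\qquad b(n)\sim s_n^2\sim\tfrac12\sqrt n\log n .
\]
Thus \eqref{c1} and \eqref{c2} hold. Note that $b(n)$ is rational and $s_n^2$ is irrational. For large $t$, let $a(t)=t^{3/4}$ if $t$ is irrational and $a(t)=t/\sqrt{\log t}$ if $t$ is rational. Then \eqref{afun} holds. So does \eqref{lind} with $a(s_n^2)$, because all the indicators eventually vanish.

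On the other hand, $a(b(n))$ has order $\sqrt{n\log n}$, and the speed $a(b(n))^2/b(n)$ is asymptotic to $\sqrt n$. Let $U$ count the species seen at most once. Then $n(\hat Q_n-Q_n)\le U$, and Lemma~\ref{monotone} below gives
\[
Ee^U\le2\exp\{(e-1)m(1+x)e^{-x}\}=e^{O(\sqrt n)}.
\]
By Markov's inequality, $n^{-1/2}\log P\bigl(n(\hat Q_n-Q_n)>a(b(n))\bigr)\to-\infty$. The principle at scale $a(b(n))$ would require the limit $-1/2$.
\end{example}

\section{Proofs of main results}\label{s3}

We discard the most probable species, whose contribution is negligible by \eqref{lind}. We then compute the Laplace transform of the remaining error from Lemma~\ref{depois}. The self-normalized theorem follows because $\hat b(n)$ concentrates.

Fix $n$, omit the species of probability zero, and write $b=b(n)$, $s=s_n$, $F_j=F_j(n)$ and
\[
x_k=np_{kn},\qquad f_j=\sum_k\frac{x_k^j}{j!}e^{-x_k},\qquad v=s^2-\frac{f_1^2}n .
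\]
Then $\sum_kx_k=n$, $s^2=f_1+2f_2$ and $f_1\le s^2\le n$. Continue sampling from $(p_{kn})$, and let $X(m)=(X_k(m))_k$ be the counts after $m$ draws. Let $N$ be a Poisson variable with mean $n$, independent of the draws, and put $Y=X(N)$. The coordinates $Y_k$ are independent Poisson variables with means $x_k$, and $\sum_kY_k=N$.

\subsection{Moment estimates and inequalities}

The notation $c_n\asymp d_n$ means that the ratio is bounded away from $0$ and $\infty$.

\begin{lem}\label{moments}
We have $|EF_j-f_j|\le1$ for $j=1,2$, and $|b-v|\le3$. Under \eqref{c1} and \eqref{c2}, $b\sim v\asymp s^2\to\infty$.
\end{lem}

\begin{proof}
The binomial$(n,p)$ and Poisson$(np)$ probabilities of any set differ by at most $p$ [Barbour and Hall (1984), Theorem 1]. Summing over $k$ gives the first claim. The function $\beta(y,z)=y(1-y/n)+2z$ satisfies
\begin{equation}\label{lip}
|\beta(y,z)-\beta(y',z')|\le|y-y'|+2|z-z'|\qquad(0\le y,y'\le n),
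\end{equation}
and $b=\beta(EF_1,EF_2)$, $v=\beta(f_1,f_2)$. This gives the second claim. The last one follows from $(1-f_1/n)s^2\le v\le s^2$.
\end{proof}

The next comparison is standard; see Mitzenmacher and Upfal (2005), Section 5.4.

\begin{lem}\label{monotone}
If $H\ge0$ is nonincreasing in every coordinate, or nondecreasing in every coordinate, then $EH(X(n))\le2EH(Y)$.
\end{lem}

\begin{proof}
In the first case $H(Y)\ge H(X(n))$ on $\{N\le n\}$, and in the second case the same holds on $\{N\ge n\}$. Both events are independent of $X(n)$. Both have probability at least $1/2$, because $n$ is a median of $N$.
\end{proof}

A law $(q_j)$ on $\{0,1,\dots\}$ with positive masses is \emph{log-concave} if $q_j^2\ge q_{j-1}q_{j+1}$ for all $j\ge1$. This property is preserved by convolution [Hoggar (1974); see Corollary 4.3 of Bobkov, Marsiglietti and Melbourne (2022)]. The following lemma is a crude form of Theorem 1.1 of the latter paper. A short proof is in Appendix~\ref{appB}.

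\begin{lem}\label{lc}
A log-concave law with variance $\sigma^2$ satisfies
\[
\frac3{4(4\sigma+1)}\le\max_jq_j\le\frac{26}\sigma .
\]
\end{lem}

\subsection{Removing the Poissonization}

\begin{lem}\label{depois}
Let $\phi_k:\{0,1,\dots\}\to[-\frac1{10},\frac1{10}]$ satisfy $\phi_k(j)=0$ for $j\ge2$ and $\sum_k|\phi_k(0)|<\infty$. Put
\[
\Phi(y)=\sum_k\phi_k(y_k),\qquad \Lambda(u)=\log Ee^{\Phi(Y)+u(N-n)} .
\]
Then, with a universal constant $C$,
\[
\Bigl|\log Ee^{\Phi(X(n))}-\min_{|u|\le1}\Lambda(u)\Bigr|\le C .
\]
\end{lem}

\begin{proof}
Since $|\Phi(Y)|\le\sum_k|\phi_k(0)|+N/10$, the convex function $\Lambda$ is finite. For $|u|\le1$, let $P_u$ have density $e^{\Phi(Y)+u(N-n)-\Lambda(u)}$ with respect to $P$. With $g(m)=Ee^{\Phi(X(m))}$,
\begin{equation}\label{ident}
P_u(N=m)=e^{u(m-n)-\Lambda(u)}\,g(m)\,P(N=m).
\end{equation}

Under $P_u$ the $Y_k$ are independent, and $P_u(Y_k=j)$ is proportional to $e^{\phi_k(j)}(x_ke^u)^j/j!$. This law is log-concave, because the required inequality
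\[
\frac{j+1}j\,e^{2\phi_k(j)-\phi_k(j-1)-\phi_k(j+1)}\ge1
\]
is clear for $j\ge3$ and follows from $\frac32e^{-3/10}>1$ for $j=1,2$. Hence $N$ is log-concave under $P_u$, its mass function being the pointwise limit of those of the partial sums of $\sum_kY_k$.

The density of the $P_u$-law of $Y_k$ with respect to the Poisson$(x_ke^u)$ law lies in $[e^{-1/5},e^{1/5}]$. As $\Var Z=\min_cE(Z-c)^2$, the ratio of the two variances lies in the same interval. Summing over $k$, we get $e^{-6/5}n\le\Var_uN\le e^{6/5}n$. Lemma~\ref{lc} and Stirling's formula now give
\begin{equation}\label{flat}
\max_mP_u(N=m)\asymp n^{-1/2}\asymp P(N=n),
\end{equation}
with universal constants. By \eqref{ident} with $m=n$, it follows that $\log g(n)\le\Lambda(u)+C$ for all $|u|\le1$.

For the reverse bound, define $u_*$ by
\[
e^{u_*}=\frac{n+1}n\cdot\frac{g(n)}{g(n+1)} .
\]
One more draw changes $\Phi$ by at most $1/5$, so $|u_*|\le\log2+1/5<1$. By \eqref{ident}, $P_{u_*}(N=n)=P_{u_*}(N=n+1)$. Two equal adjacent masses of a log-concave law are maximal. Therefore \eqref{ident} and \eqref{flat} give $\log g(n)\ge\Lambda(u_*)-C$.
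\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Put $\tau=a_n/b\to0$, and denote the speed by $\gamma=a_n^2/b=\tau^2b=\tau a_n\to\infty$.

\medskip\noindent\emph{Step 1: truncation.}
There are levels $L=L_n$ such that, for large $n$,
\begin{equation}\label{level}
L\to\infty,\qquad\tau L\to0,\qquad\sum_{x_k>L}x_k^2e^{-(1-1/L)x_k}\le(\tau L)^2b .
\end{equation}
To see this, fix $\eps>0$ and take $L=\eps/\tau$, which tends to infinity and is of order $s^2/a_n$. By \eqref{lind} with $\lambda_n=n(1-1/L)$, the sum in \eqref{level} is $o(b)$. So for large $n$ it is at most $\eps^2b$, and $L\ge1/\eps$. Now let $\eps=\eps_n$ tend to zero slowly enough.

Split the error as $n(\hat Q_n-Q_n)=S+R$, where
\[
S=\sum_{x_k\le L}\bigl(I_{\{X_k(n)=1\}}-x_kI_{\{X_k(n)=0\}}\bigr),\qquad
|R|\le W:=\sum_{x_k>L}\bigl(I_{\{X_k(n)=1\}}+x_kI_{\{X_k(n)=0\}}\bigr).
\]
Once $L\ge1$, the variable $W$ is nonincreasing in each count. Put $r=1/L$. For $x>L$ we have $x(e^r-1)\le e^{rx}-1\le(rx)^2e^{rx}$. Hence Lemma~\ref{monotone}, independence and \eqref{level} yield
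\begin{align*}
Ee^{rW}&\le2\prod_{x_k>L}\bigl(1+x_ke^{-x_k}(e^r-1)+e^{-x_k}(e^{rx_k}-1)\bigr)\\
&\le2\exp\Bigl\{2r^2\sum_{x_k>L}x_k^2e^{-(1-r)x_k}\Bigr\}\le2e^{2\gamma}.
\end{align*}
Since $ra_n=\gamma/(\tau L)$, Markov's inequality shows that, for each $\delta>0$,
\begin{equation}\label{negl}
\frac1\gamma\log P(|R|>\delta a_n)\le\frac{\log2}\gamma+2-\frac\delta{\tau L}\to-\infty .
\end{equation}

\medskip\noindent\emph{Step 2: the Laplace transform of $S$.}
Fix $\theta\ne0$, and put $t=\theta\tau$ and $\eta=|t|L\to0$. For $x_k\le L$ let $\phi_k(0)=-tx_k$ and $\phi_k(1)=t$, and let all other values $\phi_k(j)$ be zero. Then $\Phi(X(n))=tS$, and Lemma~\ref{depois} applies for large $n$. By independence,
\[
\Lambda(u)=n(e^u-1-u)+\sum_{x_k\le L}\log(1+z_k),\qquad
z_k=e^{-x_ke^u}\bigl\{e^{-tx_k}-1+x_ke^u(e^t-1)\bigr\}.
\]
Let $|u|\le3|t|$ and $x_k\le L$. Then $t$, $u$, $tx_k$ and $ux_k$ are all $O(\eta)$. In particular $e^{-x_ke^u}=e^{-x_k}(1+O(\eta))$. The first-order terms in the braces cancel, and uniformly in $k$ and $u$,
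\[
z_k=e^{-x_k}\Bigl\{\frac{t^2}2(x_k+x_k^2)+tux_k+O\bigl(\eta t^2(x_k+x_k^2)\bigr)\Bigr\}.
\]
Thus $z_k=O(t^2)$ and $\log(1+z_k)=z_k(1+O(t^2))$. Also $\sum_{x_k>L}(x_k+x_k^2)e^{-x_k}=o(s^2)$ by \eqref{level}. Summing over $k$, we obtain, uniformly for $|u|\le3|t|$,
\begin{equation}\label{quad}
\Lambda(u)=\bigl(1+O(t)\bigr)\frac{nu^2}2+tuf_1+\frac{t^2s^2}2+o(t^2s^2).
\end{equation}

Recall that $f_1\le s^2\le n$. So \eqref{quad} gives $\Lambda(\pm3|t|)-\Lambda(0)\ge(\frac32-o(1))nt^2>0$, and by convexity $\Lambda$ attains its minimum in $[-3|t|,3|t|]$. The quadratic $(1+O(t))nu^2/2+tuf_1$ has minimum $-(1+O(t))t^2f_1^2/(2n)$ on this interval, and $f_1^2/n\le s^2$. Therefore
\[
\min_{|u|\le1}\Lambda(u)=\frac{t^2v}2+o(t^2s^2)=\Bigl(\frac{\theta^2}2+o(1)\Bigr)\gamma,
\]
where the last step uses Lemma~\ref{moments}. As $t=\theta\gamma/a_n$ and $\gamma\to\infty$, Lemma~\ref{depois} gives
\[
\frac1\gamma\log Ee^{\theta\gamma S/a_n}\to\frac{\theta^2}2 .
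\]
This is trivially true for $\theta=0$ as well. By fact (A1) of Appendix~\ref{appA}, $S/a_n$ obeys the asserted principle. By \eqref{negl} and fact (A2), so does $(S+R)/a_n$. \qed

\subsection{Proof of Theorem \ref{t2}}

Following Ben-Hamou, Boucheron and Ohannessian (2017), we work with cumulative counts. For $j=1,2,3$, let $G_j(y)=\sum_kI_{\{y_k\ge j\}}$ and $\mu_j=EG_j(Y)$. The function $G_j$ is nondecreasing, and $G_j(Y)$ is a sum of independent indicators with variances
\[
P(Y_k<j)P(Y_k\ge j)\le\Bigl(1+x_k+\frac{x_k^2}2\Bigr)e^{-x_k}\min(1,x_k)\le2(x_k+x_k^2)e^{-x_k}.
\]
Since $e^z\le1+z+z^2$ for $|z|\le1$, Lemma~\ref{monotone} gives
\[
E\exp\{r(G_j(X(n))-\mu_j)\}\le2e^{2r^2s^2}\qquad(|r|\le1).
\]
For $0<\delta\le1$, take $r=\pm\delta/4$ to get $P(|G_j(X(n))-\mu_j|>\delta s^2)\le4e^{-\delta^2s^2/8}$. For $j=1,2$ we have $F_j=(G_j-G_{j+1})(X(n))$ and $f_j=\mu_j-\mu_{j+1}$. Hence \eqref{lip} yields
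\[
P\bigl(|\hat b(n)-v|>6\delta s^2\bigr)\le12e^{-\delta^2s^2/8}.
\]
Now $b\sim v\asymp s^2$ and $s^2/\gamma\to\infty$, so for every $\delta>0$,
\begin{equation}\label{bhat}
\gamma^{-1}\log P\bigl(|\hat b(n)/b-1|>\delta\bigr)\to-\infty .
\end{equation}

Let $Z_n$ and $\tilde Z_n$ be the variables in Theorems~\ref{t1} and~\ref{t2}. If $|\tilde Z_n-Z_n|>\delta$ and $|Z_n|\le K$, then $\hat b(n)=0$ or $|(b/\hat b(n))^{1/2}-1|>\delta/K$. By Theorem~\ref{t1} and \eqref{bhat},
\[
\limsup_{n\to\infty}\gamma^{-1}\log P(|\tilde Z_n-Z_n|>\delta)\le-K^2/2 .
\]
Let $K\to\infty$ and apply (A2). \qed

\appendix

\section{Two facts about large deviations}\label{appA}

Let $\gamma_n\to\infty$. Real random variables $Z_n$ obey the large deviation principle with speed $\gamma_n$ and rate function $x^2/2$ if, for each Borel set $B$,
\[
-\inf_{x\in B^\circ}\frac{x^2}2\le\liminf_n\frac{\log P(Z_n\in B)}{\gamma_n}\le\limsup_n\frac{\log P(Z_n\in B)}{\gamma_n}\le-\inf_{x\in\overline B}\frac{x^2}2 .
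\]
We use these special cases of Theorems 2.3.6 (G\"artner--Ellis) and 4.2.13 of Dembo and Zeitouni (1998).
\begin{enumerate}
\item[(A1)] The principle holds if $\gamma_n^{-1}\log Ee^{\theta\gamma_nZ_n}\to\theta^2/2$ for all real $\theta$.
\item[(A2)] If it holds for $Z_n$, and $\gamma_n^{-1}\log P(|\tilde Z_n-Z_n|>\delta)\to-\infty$ for all $\delta>0$, then it holds for $\tilde Z_n$.
\end{enumerate}

\section{Proofs of Lemma \ref{lc} and Proposition \ref{pscale}}\label{appB}

\begin{proof}[Proof of Lemma \ref{lc}]
By Chebyshev's inequality, the integers within $2\sigma$ of the mean carry mass at least $3/4$. There are at most $4\sigma+1$ of them, which gives the lower bound.

Let $M=q_m$ be the largest mass, let $\ell=\lceil2/M\rceil\le3/M$, and put $q_j=0$ for $j<0$. The masses decrease on each side of $m$, so $q_{m\pm\ell}\le1/\ell\le M/2$. Log-concavity then gives $q_{m\pm i}\le M2^{-j}$ for $j\ell\le i<(j+1)\ell$. Thus
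\[
\sigma^2\le\sum_i(i-m)^2q_i\le2M\ell^3\sum_{j\ge0}(j+1)^22^{-j}=24M\ell^3\le\frac{648}{M^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pscale}]
Condition \eqref{scale} follows from \eqref{afun} and $b\to\infty$. In case (i), \eqref{lind} follows by changing $\eps$; the assertion about regularly varying $a$ holds because $b\asymp s^2$. In case (iii) we have $s^2\asymp n$, and \eqref{lind} follows from \eqref{easy} with $K=\eps s^2/a_n\to\infty$.

Case (ii) reduces to case (i) once we show that $b\le s^2$ for large $n$. For $n\ge4$ and $x=np$,
\[
(1-p)^{n-2}\le e^{-(n-2)(p+p^2/2)}\le e^{-x}e^{x(8-x)/(4n)} .
\]
The last factor is always at most $1+8/n$, and it is at most $1-1/n$ when $x\ge9$. The species with $x_k<9$ contribute at most $10f_1$ to $s^2$. Hence
\[
EF_1+2EF_2=\sum_kx_k(1+x_k-2p_{kn})(1-p_{kn})^{n-2}\le\Bigl(1-\frac1n\Bigr)s^2+\frac{90f_1}n .
\]
Since $f_1\le EF_1+1$, we conclude that
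\[
n(b-s^2)\le90(EF_1+1)-(EF_1)^2-s^2\le2115-s^2,
\]
which is eventually negative.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

\textsc{Barbour, A. D.} and \textsc{Hall, P.} (1984). On the rate of Poisson convergence. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{95} 473--480.

\textsc{Bartlett, M. S.} (1938). The characteristic function of a conditional statistic. \emph{J. London Math. Soc.} \textbf{13} 62--67.

\textsc{Ben-Hamou, A.}, \textsc{Boucheron, S.} and \textsc{Ohannessian, M. I.} (2017). Concentration inequalities in the infinite urn scheme for occupancy counts and the missing mass, with applications. \emph{Bernoulli} \textbf{23} 249--287.

\textsc{Bobkov, S. G.}, \textsc{Marsiglietti, A.} and \textsc{Melbourne, J.} (2022). Concentration functions and entropy bounds for discrete log-concave distributions. \emph{Combin. Probab. Comput.} \textbf{31} 54--72. arXiv:2007.11030.

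\textsc{Br\"and\'en, P.}, \textsc{Leake, J.} and \textsc{Pak, I.} (2023). Lower bounds for contingency tables via Lorentzian polynomials. \emph{Israel J. Math.} \textbf{253} 43--90. arXiv:2008.05907.

\textsc{Dembo, A.} and \textsc{Zeitouni, O.} (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, New York.

\textsc{Esty, W. W.} (1983). A normal limit law for a nonparametric estimator of the coverage of a random sample. \emph{Ann. Statist.} \textbf{11} 905--912.

\textsc{Gamboa, F.}, \textsc{Klein, T.} and \textsc{Prieur, C.} (2012). Conditional large and moderate deviations for sums of discrete random variables. Combinatoric applications. \emph{Bernoulli} \textbf{18} 1341--1360. arXiv:0707.1461.

\textsc{Gao, F.} (2013). Moderate deviations for a nonparametric estimator of sample coverage. \emph{Ann. Statist.} \textbf{41} 641--669. arXiv:1305.2075.

\textsc{Good, I. J.} (1953). The population frequencies of species and the estimation of population parameters. \emph{Biometrika} \textbf{40} 237--264.

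\textsc{Gurvits, L.} (2009). On multivariate Newton-like inequalities. In \emph{Advances in Combinatorial Mathematics}. Springer, Berlin. arXiv:0812.3687.

\textsc{Hoggar, S. G.} (1974). Chromatic polynomials and logarithmic concavity. \emph{J. Combin. Theory Ser. B} \textbf{16} 248--254.

\textsc{Holst, L.} (1979). Two conditional limit theorems with applications. \emph{Ann. Statist.} \textbf{7} 551--557.

\textsc{Mitzenmacher, M.} and \textsc{Upfal, E.} (2005). \emph{Probability and Computing}. Cambridge Univ. Press, Cambridge.

\textsc{Zhang, C.-H.} and \textsc{Zhang, Z.} (2009). Asymptotic normality of a nonparametric estimator of sample coverage. \emph{Ann. Statist.} \textbf{37} 2582--2595.

\endgroup
\end{document}
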